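# Entropy vectors and network codes: a direct proof

Claude

*Autonomous unpublished manuscript*

*Abstract*— Chan and Grant associated a multicast problem with a set function $h$ on four elements. They showed that $h$ is entropic if the problem is solvable, and that the problem is asymptotically solvable if $h$ is entropic. We give a short proof of both statements. The first reduces to one chain of inequalities that begins and ends at zero. For the second, a zero-error code is obtained directly from the weak law of large numbers and Markov's inequality, without groups, types or quasi-uniform random variables.

## I. INTRODUCTION

In network coding, a node may transmit any function of the symbols it has received. For one multicast session, the achievable rates are determined by minimum cuts and are attained by linear codes [1], [2]. With several sessions, linear codes can fall short [3], and non-Shannon inequalities can improve the known outer bounds [4].

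Chan and Grant [5] explained both phenomena with a single network, whose rates and capacities are read off from a set function $h$. Any solution of the resulting problem contains four random variables with entropy function $h$. Conversely, the problem is asymptotically solvable whenever $h$ is entropic.

The converse is the harder direction, because an arbitrary distribution must be turned into a code with uniform sources, fixed-length messages and no errors. The proof in [5] approximates $h$ using finite groups [6], checks that the functional dependencies survive, and passes to quasi-uniform random variables, from which it extracts the sources and link messages. The later generalizations [7], [8] also rely on quasi-uniform approximation. Type classes can replace the groups [9], but one must still approximate the distribution by types and estimate multinomial coefficients. A different route is to build a code with small error and then remove the error by the random partitions of Langberg and Effros [10].

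In this paper we work with the given distribution and need none of these steps. The links only require an *upper* bound on the number of typical extensions of a partial sequence. The sources only require that *some* three-level tree of typical sequences have large branching. The first follows because probabilities sum to one, and the second follows from Markov's inequality. In the other direction, we replace the nine claims of [5] by one chain of inequalities, which also shows that part of the network is not needed there.

Several ingredients are borrowed. Typical sequences are Shannon's, and our selection of the tree is a form of expurgation. Sending a position in a list known at both ends is the side-information code of [7, Sec. II-A]. The idea of letting the source avoid every bad input appears in [10]. The individual cut bounds in Theorem 1 are those of [5]. Our contribution is the shorter argument built from them, and the theorems themselves are not new.

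Section II fixes the model. Section III describes the multicast problem and proves the two directions, Theorems 1 and 2. Section IV treats abelian codes and limits of entropic functions.

## II. NETWORKS, CODES AND CAPACITY REGIONS

A network is a directed acyclic graph. Each session $s$ produces a symbol $V_s$, uniform on a finite alphabet $\mathcal V_s$, and different sessions are independent. In a *network code*, each edge $e$ carries a symbol $V_e\in\mathcal V_e$ that is a function of the symbols available at its tail. Each receiver must recover the sessions it demands with no error. Logarithms are to base 2.

**Definition 1.** *Rates $\lambda_s$ and capacities $\omega_e$ are* admissible *if some network code satisfies*

$$\log|\mathcal V_s|\ge\lambda_s,\qquad \log|\mathcal V_e|\le\omega_e$$

*for all sessions and all capacitated edges. They are* asymptotically admissible *if there are network codes indexed by $n$, and constants $r(n)>0$, such that*

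$$\liminf_{n\to\infty}\frac{\log|\mathcal V_s^{(n)}|}{r(n)}\ge\lambda_s,\qquad \limsup_{n\to\infty}\frac{\log|\mathcal V_e^{(n)}|}{r(n)}\le\omega_e .$$

A multicast problem is *(asymptotically) solvable* if its rates and capacities are (asymptotically) admissible.

Let $N=\{1,2,3,4\}$. We abbreviate $\{i,j\}$ to $ij$ and $(V_i:i\in\alpha)$ to $V_\alpha$. A real function $h$ on the subsets of $N$, with $h(\emptyset)=0$, is *entropic* if there are discrete random variables $U_1,\dots,U_4$ with $h(\alpha)=H(U_\alpha)$ for all $\alpha$. The set of entropic functions is $\Gamma_4^*$. Its closure $\overline{\Gamma_4^*}$ is a convex cone [11], a fact we use only in Corollary 1.

## III. MAIN RESULT

Call a subset of $N$ *full* if it is $\{3,4\}$ or has at least three elements. Throughout, $h$ satisfies

$$h(\gamma)=h(N)\quad\text{for every full }\gamma. \tag{1}$$

The problem $\mathrm{MP}(h)$ of [5] has one source node, which holds three sessions $S=(V_a,V_b,V_c)$ with rates

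$$\lambda_a=h(1),\qquad \lambda_b=h(12)-h(1),\qquad \lambda_c=h(N)-h(12).$$

The first part of the network produces $V_1,\dots,V_4$, where $V_i$ travels on a link of capacity $h(i)$. The source sends $V_1$ and $V_2$. For $i=3,4$, the symbol $V_i$ is sent by a relay. This relay sees $V_2$ and a message $W$ from the source, carried on a link of capacity $h(2i)-h(2)$.

The second part consists of subnetworks, to which $V_1,\dots,V_4$ are copied over uncapacitated edges. In subnetwork (a), a receiver sees $V_1$ and demands $V_a$. In each of the others, an encoder sees $V_\alpha$ and sends a message $W$ on a link of capacity $h(\alpha)-h(\beta)$, and a receiver sees $V_\beta$ and $W$.

| Subnetwork | $\alpha$ | $\beta$ | Demand |
|---|---|---|---|
| (b) | $12$ | $2$ | $V_a,V_b$ |
| (c), for $i=3,4$ | a full set containing $i$ | $i$ | $S$ |
| (d), for distinct $i,j,k$ | $ijk$ | $ij$ | $S$ |
| (e), for $i=3,4$ | $1i$ | $i$ | $V_a$ |

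*Note:* This description is assembled from the constraints in the text of [5, Sec. III], rather than from its drawings. That text does not specify the input to the encoder in (c). Our proofs hold for every choice of full set, and also if that encoder sees $S$.

**Theorem 1.** *Let $h$ satisfy (1). In any solution of $\mathrm{MP}(h)$, we have $H(V_\alpha)=h(\alpha)$ for all $\alpha\subseteq N$. In particular, if $\mathrm{MP}(h)$ is solvable then $h$ is entropic.*

*Proof.* Put $d(\alpha)=H(V_\alpha)-h(\alpha)$ and $\sigma=H(S)-h(N)$. The capacities give $d(j)\le0$, and the rates give $\sigma\ge0$. If a variable $Y$ is determined by $V_\beta$ and a message on a link of capacity $h(\alpha)-h(\beta)$, then subadditivity of entropy gives

$$H(Y)-h(\alpha)\le d(\beta). \tag{2}$$

By (a), $H(V_1)\le h(1)\le H(V_a)\le H(V_1)$. Hence $d(1)=0$ and $H(V_1|V_a)=H(V_1)-H(V_a)=0$. So the receivers in (b) and (e), which recover $V_a$, also recover $V_1$.

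Every pair other than $34$ can therefore be ordered as $(i,j)$ so that some node computes $V_{ij}$ from $V_j$ and a link of capacity $h(ij)-h(j)$. For $i=1$ and $j=2,3,4$, this node is a receiver in (b) or (e). For $i=3,4$ and $j=2$, it is a relay. Applying (2) at this node and then at a receiver in (d), we obtain

$$0\ \ge\ d(j)\ \ge\ d(ij)\ \ge\ \sigma\ \ge\ 0. \tag{3}$$

Thus $\sigma=0$, and $d$ vanishes on every set that is not full.

If $\gamma$ is full, then $d(\gamma)\le\sigma$ because $V_\gamma$ is a function of $S$. Subnetwork (d) gives $d(\gamma)\ge\sigma$: for $\gamma=34$ by (2), and otherwise because any three of the $V_i$ determine $S$. Hence $d(\gamma)=0$. □

This proof uses neither subnetwork (c) nor the demand for $V_b$ in (b).

**Corollary 1.** *Along any sequence of codes that asymptotically solves $\mathrm{MP}(h)$, we have $H(V_\alpha)/r(n)\to h(\alpha)$ for all $\alpha$. Hence $h\in\overline{\Gamma_4^*}$.*

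*Proof.* Divide all entropies in the preceding proof by $r(n)$. Each rate or capacity bound now holds up to $o(1)$, and (a) gives $d(1)=o(1)$ and $H(V_1|V_a)/r(n)=o(1)$. Since $H(V_1,V_j)\le H(V_a,V_j)+H(V_1|V_a)$, each inequality in (3) holds up to $o(1)$, as do the two bounds for full sets. So $d(\alpha)\to0$ for all $\alpha$. The last assertion follows because $\overline{\Gamma_4^*}$ is a closed cone. □

We now turn to the converse.

**Theorem 2.** *If $h$ is entropic and satisfies (1), then $\mathrm{MP}(h)$ is asymptotically solvable.*

*Proof.* Let $U=(U_1,\dots,U_4)$ have entropy function $h$, and fix $\epsilon>0$. Let $X=(X_1,\dots,X_4)$ consist of $n$ independent copies of $U$, with distribution $p$. Call a value $x$ with $p(x)>0$ *typical* if

$$2^{-n(h(\alpha)-h(\beta)+\epsilon)}\ \le\ p(x_\alpha|x_\beta)\ \le\ 2^{-n(h(\alpha)-h(\beta)-\epsilon)} \tag{4}$$

for all $\beta\subseteq\alpha\subseteq N$. The variable $-\log p(X_\alpha|X_\beta)$ is a sum of $n$ independent, identically distributed terms with mean $h(\alpha)-h(\beta)$. By the weak law of large numbers, we can choose $n\ge1/\epsilon$ so that $X$ is atypical with probability at most $1/16$.

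The source will map its sessions to a typical $x$, and the links will carry parts of $x$.

*The sources.* Reveal $X$ in stages: $Y_0$ is constant, $Y_1=X_1$, $Y_2=X_{12}$ and $Y_3=X$. Call a value $y$ of $Y_j$ *good* if it has positive probability and

$$\Pr(X\text{ is atypical}\mid Y_j=y)\le 2^{j-4}.$$

The value of $Y_0$ is good. Since $2^{j-4}<1$, every good value is part of a typical $x$. In particular, good values of $Y_3$ are typical.

Let $y$ be a good value of $Y_j$ with $j<3$. Given $Y_j=y$, the variable $\Pr(X\text{ is atypical}\mid Y_{j+1})$ has mean at most $2^{j-4}$. By Markov's inequality, the good extensions of $y$ have total conditional probability at least $1/2$. By (4), each has conditional probability at most $2^{-n(\lambda_s-\epsilon)}$, where $s=a,b,c$ for $j=0,1,2$ respectively. So $y$ has at least

$$\tfrac12\,2^{n(\lambda_s-\epsilon)}\ge 2^{n(\lambda_s-2\epsilon)}$$

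good extensions.

Take $|\mathcal V_s|=\lceil 2^{n(\lambda_s-2\epsilon)}\rceil$. Let $V_a$ select a good $x_1$, let $V_b$ select a good extension $x_{12}$ of it, and let $V_c$ select a good extension $x$ of that, each selection being one-to-one. Then $x$ is typical for *every* value of $S$. Moreover, $x_1$ determines $V_a$, $x_{12}$ determines $(V_a,V_b)$, and $x$ determines $S$.

*The links.* For $\beta\subseteq\alpha$ and each $x_\beta$, list the values $x_\alpha$ that occur together with $x_\beta$ in a typical $x$. By the lower bound in (4), the list has at most $2^{n(h(\alpha)-h(\beta)+\epsilon)}$ entries. A node that knows $x_\alpha$ can convey it to a node that knows $x_\beta$ by sending its position in this list.

Use this rule on every capacitated link. Take $(\alpha,\beta)=(i,\emptyset)$ for $V_i$, take $(2i,2)$ for the message to the relay that sends $V_i$, and take the tabulated pair in each subnetwork. In every case the capacity is $h(\alpha)-h(\beta)$, so $\log|\mathcal V_e|\le n(\omega_e+\epsilon)$.

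Each relay learns its $x_i$, so each $V_i$ identifies $x_i$. The receivers in (a) and (e) learn $x_1$, and the receiver in (b) learns $x_{12}$. Those in (c) and (d) learn $x_\gamma$ for a full $\gamma$, and this determines $x$ because $H(U|U_\gamma)=0$ by (1). All demands are therefore met with no error. Letting $\epsilon\to0$, with normalizing constant $n$, completes the proof. □

The word "asymptotically" cannot be dropped. In an exact solution, $h(1)=H(V_a)$ is the logarithm of an integer.

## IV. IMPLICATIONS

A network code is *abelian* if there is a uniform element of a finite abelian group such that each symbol is the coset of a fixed subgroup containing that element. This class includes linear codes and is closed under time-sharing. Any four symbols of such a code have an entropy function $g$ that obeys the Ingleton inequality [12, Theorem 3]:

$$g(12)+g(13)+g(14)+g(23)+g(24)\ \ge\ g(1)+g(2)+g(34)+g(123)+g(124). \tag{5}$$

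The first application in [5] can now be recovered from a standard four-atom distribution (see [13]).

**Theorem 3.** *There is an asymptotically solvable multicast problem that is not asymptotically solvable by abelian codes.*

*Proof.* Let $U_3,U_4$ be independent fair bits, with maximum $U_1$ and minimum $U_2$, and let $h$ be the entropy function of the four variables. Since $U_1+U_2=U_3+U_4$, condition (1) holds with $h(N)=2$. By Theorem 2, $\mathrm{MP}(h)$ is asymptotically solvable.

If abelian codes sufficed, $h$ would satisfy (5) by Corollary 1. But the left side of (5) is $15/2$, and the right side is $10-\frac32\log3$, which is larger because $3^3<2^5$. □

The characterization by $\overline{\Gamma_4^*}$ stated in [5, Sec. IV] needs one further step, since entropic functions close to $h$ need not satisfy (1). We supply it by appending a short common message to all four variables, a device from [8, Sec. III-A].

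**Theorem 4.** *Let $h$ satisfy (1). Then $\mathrm{MP}(h)$ is asymptotically solvable if and only if $h\in\overline{\Gamma_4^*}$.*

*Proof.* Necessity is Corollary 1. For sufficiency, choose $U$ whose entropy function is within $\epsilon/4$ of $h$ on every set. Then (4) still holds with probability tending to one. The proof of Theorem 2 applies unchanged, except that $x_\gamma$ may no longer determine $x$ for a full $\gamma$.

By (1), however, the list of typical $x$ extending $x_\gamma$ has at most $2^{n\epsilon}$ entries. Let $Z$ record the position of $x$ in this list for each of the five full sets $\gamma\ne N$. The source appends $Z$ to $V_1$ and $V_2$, and the relays copy it from $V_2$ to $V_3$ and $V_4$. This adds at most $5n\epsilon$ bits to each of these four links. Every receiver now knows $Z$, and $(x_\gamma,Z)$ determines $x$. □

In particular, as observed in [5], a polymatroid that satisfies (1) but violates the Zhang–Yeung inequality [14] induces a problem that is not asymptotically solvable.

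## V. CONCLUSION

Both directions of the Chan–Grant correspondence have short, self-contained proofs. A solution has entropy function $h$ because its cut bounds form a chain with equal ends. An entropic $h$ yields a zero-error code because the typical set contains a tree large enough for the sources, while its lists of extensions are short enough for the links.
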